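\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOTwo}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\CTwo}{\ensuremath{\mathrm{C}^2}}
\newcommand{\CFull}{\ensuremath{\mathrm{C}^2(*,*,\{<,+1\})}}
\newcommand{\COne}{\ensuremath{\mathrm{C}^2(*,1,\{<\})}}
\newcommand{\inc}{\mathbf{inc}}
\newcommand{\dec}{\mathbf{dec}}
\newcommand{\zero}{\mathbf{zero}}
\newcommand{\Todo}{\mathsf{Todo}}
\newcommand{\Done}{\mathsf{Done}}
\newcommand{\self}{\mathrm{self}}
\newcommand{\fwd}{\mathrm{fwd}}
\newcommand{\bwd}{\mathrm{bwd}}

\title[Counting and a Linear Order: a Short Proof]{A Short Decidability Proof for Two-variable Logic with Counting and a Linear Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
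\keywords{Two-variable logic, counting, linear order, finite satisfiability, zero tests}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charatonik and Witkowski that
finite satisfiability is decidable for two-variable logic with counting
quantifiers, one linear order, its successor, and any number of other
unary and binary predicates. A seven-line counter machine with zero
tests builds a model element by element. Counting edges shows that,
once a counter has exceeded a fixed threshold, it is tested only a
bounded number of times, so all tests can be removed. Like the original
proof, this gives an elementary reduction to the emptiness problem for
multicounter automata.
\end{abstract}

\maketitle

\section{Introduction}

Satisfiability of first-order sentences is undecidable, but it becomes
decidable when only two variables are allowed~\cite{Scott,Mortimer}.
The resulting logic \FOTwo{} stays decidable when counting quantifiers
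are added~\cite{GOR,PST}. For this extension, called \CTwo, both
satisfiability and finite satisfiability are
\textsc{NExpTime}-complete~\cite{PH}.

Neither logic can say that a relation is a linear order, so orders have
to be built into the semantics. Finite satisfiability of \FOTwo{} is
decidable with one linear order~\cite{Otto} and with two~\cite{SZ,ZH},
and undecidable with three~\cite{Kieronski}; see~\cite{BKS} for the
current complexity bounds. Charatonik and Witkowski~\cite{CW} showed
that for \CTwo{} two orders already give undecidability. Their main
theorem is that the problem is decidable with one order and its
successor, in the presence of arbitrary unary and binary predicates.
Their proof, the only earlier one that we know, first expands a model
to a normal structure with designated kings. It then guesses a frame of
star types and checks it with a multicounter automaton, which treats
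invertible, non-invertible and silent 2-types separately.

In this paper we prove the same theorem without kings, normal
structures, star types or frames. Suppose that a model is built from
left to right, with the elements placed so far kept in counters. A new
element has to be connected to \emph{every} old one, and checking this
takes zero tests. The test can be omitted for those old elements that
admit a silent connection, one in which neither end is a witness for
the other. The new point is to keep the remaining tests and count them.
If elements have at most $m$ witnesses each, then a counter that has
once exceeded $2m$ is tested at most $2m$ more times. Tests of this
kind are easy to eliminate.

Several ingredients come from earlier work. The left-to-right scan with
two arrays of counters and the definability of the successor are taken
from~\cite{CW}. The edge count in Lemma~\ref{lem:count} is the standard
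argument for the existence of silent types; see~\cite{PH}
and~\cite[Section~6.3]{CW}. Our normal form is a variant of the one
in~\cite{GO}. Adding one element at a time while remembering only how
many elements are of each kind is also the basis of model counting
algorithms, in which the size of the domain is
given~\cite{TK,Sun}. Replacing a tested counter by a fresh copy is
folklore, and restricting a counter only above a threshold is
reminiscent of~\cite{FS}.

Multicounter automata are vector addition systems with states, and
their emptiness problem is a form of the reachability problem. Its
decidability~\cite{Kosaraju,Mayr} is the only result that we use
without proof. This dependence cannot be avoided, since~\cite{CW} also
gives a reduction in the opposite direction. We include a short version
of that reduction in Section~\ref{sec:hard}. The decidability proof in
Section~\ref{sec:sat} does not depend on it.

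\section{Preliminaries}

We write $\underline n$ for $\{1,\ldots,n\}$. Formulas of \CTwo{} use
the variables $x,y$, equality, unary and binary predicates, and the
quantifiers $\forall$, $\exists$ and $\exists^{\bowtie k}$, where
${\bowtie}\in\{<,\leq,=,\geq,>\}$ and $k$ is written in binary. Every
structure has a universe $\underline n$ with $n\geq1$, on which $<$ is
the usual order and $+1$ is its successor relation. Following~\cite{CW},
we denote by \CFull{} the logic with $<$, $+1$ and any number of other
predicates. Its fragment \COne{} has $<$, one other binary predicate
and any number of unary ones.

A \emph{counter machine} has finitely many states, among them an
initial state and some final states, and finitely many counters ranging
over $\mathbb N$. Each transition between states carries one of the
operations $\inc(c)$, $\dec(c)$, $\zero(c)$ and $\mathbf{skip}$, where
$c$ is a counter. The decrement $\dec(c)$ is possible only if $c>0$,
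and the \emph{zero test} $\zero(c)$ only if $c=0$. A run is
\emph{accepting} if it leads from the initial state to a final one, and
all counters are $0$ both at its start and at its end. A machine with
an accepting run is \emph{non-empty}. A \emph{multicounter automaton}
(MCA) is a counter machine without zero tests.

\begin{theorem}[Mayr~\cite{Mayr}, Kosaraju~\cite{Kosaraju}]\label{thm:vas}
It is decidable whether a given MCA is non-empty.
\end{theorem}

Both reductions use the definability of the successor.

\begin{lemma}\label{lem:succ}
A binary relation $s$ on $\underline n$ is the successor relation if
and only if
\begin{equation}\label{eq:succ}
\forall x\forall y\,(s(x,y)\to x<y)\ \wedge\
\forall x\,((\exists y\;x<y)\to\exists y\;s(x,y))\ \wedge\
\forall y\,\exists^{\leq1}x\;s(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The successor relation satisfies~\eqref{eq:succ}. Conversely, assume
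\eqref{eq:succ}. Then $n$ has no $s$-successor. We show by downward
induction that the only $s$-successor of $i<n$ is $i+1$. The element
$i$ has an $s$-successor, and any such $j$ is greater than $i$. If
$j>i+1$, then $s(j-1,j)$ by the inductive hypothesis, contrary to the
last conjunct.
\end{proof}

\section{Hardness of \COne}\label{sec:hard}

As in~\cite{BDMSS,CW}, a run is encoded by matching increments with
later decrements.

\begin{proposition}\label{prop:hard}
Non-emptiness of MCA reduces in polynomial time to finite
satisfiability of \COne.
\end{proposition}

\begin{proof}
By adding a fresh initial state we may assume that accepting runs have
at least one transition. Take a unary predicate for each transition and
one binary predicate $r$. Put $s(x,y):=x<y\wedge r(x,y)$ and
$p(x,y):=x<y\wedge r(y,x)$. Every pair of subrelations of $<$ arises in
this way. In \COne{} we can state~\eqref{eq:succ} together with the
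following conditions.
\begin{itemize}
\item Each element is labelled by exactly one transition. The first
label leaves the initial state and the last one enters a final state.
If $s(x,y)$, then the label of $x$ ends where that of $y$ begins.
\item If $p(x,y)$, then $x$ increments a counter and $y$ decrements the
same counter. Each increment has exactly one $p$-successor, and each
decrement has exactly one $p$-predecessor.
\end{itemize}
The first condition says that the labels form a path from the initial
state to a final one. A relation $p$ satisfying the second exists
exactly when, for each counter, no prefix of the path has more
decrements than increments and the totals agree (match the $i$-th
increment with the $i$-th decrement). This says that the path is an
accepting run.
\end{proof}

\section{Satisfiability of \CFull}\label{sec:sat}

We bring the input sentence to a normal form, describe a counter
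machine that builds its models, and remove the zero tests from this
machine.

\subsection{Normal form}

A sentence is in \emph{normal form} if it has the shape
\begin{equation}\label{eq:nf}
\varphi\;=\;\forall x\forall y\;\alpha(x,y)\ \wedge\
\bigwedge_{h\in\underline m}\forall x\,\exists^{=1}y\;f_h(x,y),
\end{equation}
where $\alpha$ is quantifier-free and does not contain $+1$, and
$f_1,\ldots,f_m$ are ordinary binary predicates. Thus each $f_h$ is the
graph of a total function, possibly with fixed points.

\begin{lemma}\label{lem:nf}
From a \CFull{} sentence $\psi$ one can compute in exponential time a
sentence in normal form that has a finite model if and only if $\psi$
has one.
\end{lemma}

\begin{proof}
Replace $+1$ in $\psi$ by a fresh predicate $s$ and add the
conjunct~\eqref{eq:succ}. Express all quantifiers by Boolean
combinations of quantifiers $\exists^{\geq k}$ with $k\geq1$, and call
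the result $\psi'$. Starting from $\forall x\forall y\,\psi'$, we
remove the quantifiers of $\psi'$ from the inside out.

Consider a subformula $\exists^{\geq k}y\,\chi(x,y)$ with $\chi$
quantifier-free; the case where $x$ is bound is symmetric. Replace it
by $P(x)$ for a fresh $P$. Take fresh $g_1,\ldots,g_k$, and add the
conjuncts $\forall x\exists^{=1}y\,g_i(x,y)$ together with the
universal closures of
\begin{align*}
P(x)\wedge g_i(x,y)&\ \to\ \chi(x,y)\wedge\textstyle\bigwedge_{j<i}\neg g_j(x,y)
\qquad(i\in\underline k),\\
\neg P(x)\wedge\chi(x,y)&\ \to\ \textstyle\bigvee_{i<k}g_i(x,y).
\end{align*}
Put $W_a=\{b\mid\chi(a,b)\}$. The new conjuncts say that if $P(a)$
holds, then $g_1(a),\ldots,g_k(a)$ are distinct members of $W_a$, and
otherwise $W_a\subseteq\{g_1(a),\ldots,g_{k-1}(a)\}$. Such functions
exist if and only if $P=\{a\mid |W_a|\geq k\}$. So the step does not
affect finite satisfiability.

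Finally, merge the universal conjuncts into one. The size of $\psi'$
and the numbers $k$ are at most exponential in $|\psi|$, which gives
the time bound.
\end{proof}

\subsection{Types and tight pairs}

Fix a sentence $\varphi$ of the form~\eqref{eq:nf}. By a \emph{1-type}
we mean a model of $\forall x\forall y\,\alpha$, over the signature of
$\varphi$, with universe $\{1\}$. A \emph{2-type} is such a model with
universe $\{1,2\}$. A 2-type \emph{joins $\rho$ to $\pi$} if its
smaller element induces a copy of the 1-type $\rho$ and its larger
element a copy of $\pi$. For a 1-type $\pi$ and a 2-type $\tau$ put
\begin{gather*}
\self(\pi)=\{h\mid\pi\models f_h(1,1)\},\\
\fwd(\tau)=\{h\mid\tau\models f_h(1,2)\},\qquad
\bwd(\tau)=\{h\mid\tau\models f_h(2,1)\}.
\end{gather*}
We write $\uplus$ for a union that is defined only if its arguments are
pairwise disjoint.

All predicates are at most binary, so a structure is specified by
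compatible substructures on one and two elements. It satisfies
$\forall x\forall y\,\alpha$ exactly when they all do. This gives the
following description, in which~\eqref{eq:wit} says that $i$ has
exactly one $f_h$-successor for each $h$.

\begin{fact}\label{fact:model}
A model of $\varphi$ with universe $\underline n$ is the same thing as
a choice of 1-types $\pi_1,\ldots,\pi_n$ and, for all $i<j$, of a
2-type $\tau_{ij}$ joining $\pi_i$ to $\pi_j$, such that
\begin{equation}\label{eq:wit}
\self(\pi_i)\ \uplus\ \biguplus_{j<i}\bwd(\tau_{ji})\ \uplus\
\biguplus_{j>i}\fwd(\tau_{ij})\;=\;\underline m
\qquad\text{for every }i\in\underline n.
\end{equation}
\end{fact}

\begin{definition}
A 2-type $\tau$ is \emph{silent} if $\fwd(\tau)=\bwd(\tau)=\emptyset$.
An ordered pair $(\rho,\pi)$ of 1-types is \emph{tight} if no silent
2-type joins $\rho$ to $\pi$.
\end{definition}

Tightness depends only on $\varphi$ and can be decided by listing the
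2-types.

\begin{lemma}\label{lem:count}
No model of $\varphi$ has subsets $I,J$, of $2m+1$ elements each, such
that for all $i\in I$ and $j\in J$ we have $i<j$ and the pair
$(\pi_i,\pi_j)$ is tight.
\end{lemma}

\begin{proof}
Such sets would be disjoint, and each of the $(2m+1)^2$ pairs in
$I\times J$ would carry an $f_h$-edge, for some $h$, in one direction
or the other. But only $2m(2m+1)$ such edges start in $I\cup J$, namely
$m$ at each element.
\end{proof}

\subsection{A counter machine that builds models}

The machine $M_\varphi$ has two counters $\Todo[\rho,S]$ and
$\Done[\rho,S]$ for every 1-type $\rho$ and every
$S\subseteq\underline m$. Intuitively, they count the elements of
1-type $\rho$ that have so far received an $f_h$-successor for exactly
the indices $h\in S$. Each round adds a new greatest element, and an
old element passes from $\Todo$ to $\Done$ when it is connected to the
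new one.

The program is given in Figure~\ref{fig:machine}. A \textbf{loop} is
executed any number of times, possibly zero, and an undefined $\uplus$
blocks the run. A state of $M_\varphi$ consists of a position in the
program and the values of the variables $\pi,\rho,\tau,S,T$, which
range over finite sets. The final states are those at the end of the
program. Thus $M_\varphi$ can be computed in time exponential in
$|\varphi|$.

\begin{figure}[ht]
\begin{tabular}{rl}
  & \textbf{repeat} one or more times (each iteration is a \emph{round})\\
1 & \quad\textbf{guess} a 1-type $\pi$;\ \ $T:=\self(\pi)$\\
2 & \quad\textbf{loop} \{\,\textbf{guess} $\rho,S$;\ \
    $\dec(\Done[\rho,S])$;\ \ $\inc(\Todo[\rho,S])$\,\}\\
3 & \quad\textbf{for all} $\rho,S$ with $(\rho,\pi)$ tight:\ \
    $\zero(\Done[\rho,S])$\\
4 & \quad\textbf{loop} \{\,\textbf{guess} $\rho,S$ and a 2-type $\tau$
    joining $\rho$ to $\pi$;\\
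  & \qquad\qquad$\dec(\Todo[\rho,S])$;\ \
    $\inc(\Done[\rho,S\uplus\fwd(\tau)])$;\ \ $T:=T\uplus\bwd(\tau)$\,\}\\
5 & \quad\textbf{for all} $\rho,S$ with $(\rho,\pi)$ tight:\ \
    $\zero(\Todo[\rho,S])$\\
6 & \quad$\inc(\Done[\pi,T])$\\
  & \textbf{end repeat}\\
7 & \textbf{loop} \{\,\textbf{guess} $\rho$;\ \
    $\dec(\Done[\rho,\underline m])$\,\}
\end{tabular}
\caption{The counter machine $M_\varphi$.}\label{fig:machine}
\end{figure}

We regard each counter as a bag of numbered tokens. Line~6 of round $j$
creates token~$j$, lines~2 and~4 move tokens, and line~7 removes them.
A token in $\Todo[\rho,S]$ or $\Done[\rho,S]$ has \emph{1-type} $\rho$
and \emph{set} $S$. Its 1-type never changes.

\begin{lemma}\label{lem:complete}
If $\varphi$ has a finite model, then $M_\varphi$ is non-empty.
\end{lemma}

\begin{proof}
Describe the model as in Fact~\ref{fact:model} and perform $n$ rounds.
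In round $j$ guess $\pi_j$, move all tokens to $\Todo$ in line~2, and
move every token $i<j$ back in line~4 using $\tau_{ij}$. All zero tests
succeed. By~\eqref{eq:wit} all unions are defined, and after round $n$
every token lies in $\Done$ and has set $\underline m$. Line~7 then
empties the counters.
\end{proof}

\begin{lemma}\label{lem:sound}
If an accepting run of $M_\varphi$ has $n$ rounds and guesses
$\pi_1,\ldots,\pi_n$ in line~1, then $\varphi$ has a model on
$\underline n$ in which each element $i$ has 1-type $\pi_i$.
\end{lemma}

\begin{proof}
Let each decrement take an arbitrary token from its counter. Consider
$i<j$. Line~4 moves tokens only from $\Todo$ to $\Done$, so in round
$j$ it moves token $i$ at most once. If it does, let $\tau_{ij}$ be the
2-type used. If it does not, then token $i$ stays in one counter
throughout lines 3--5. This counter is non-zero and so is not tested
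there, which means that $(\pi_i,\pi_j)$ is not tight. In that case let
$\tau_{ij}$ be a silent 2-type joining $\pi_i$ to $\pi_j$.

Silent types contribute only empty sets. Hence token $i$ is created
with the set $\self(\pi_i)\uplus\biguplus_{j<i}\bwd(\tau_{ji})$, and
each round $j>i$ adds $\fwd(\tau_{ij})$ to it disjointly. The run is
accepting, so line~7 removes the token, and its last set is therefore
$\underline m$. This is~\eqref{eq:wit}, and Fact~\ref{fact:model} gives
the model.
\end{proof}

\subsection{Removing the zero tests}

A run of $M_\varphi$ may contain arbitrarily many zero tests. We show
that all but boundedly many of them concern counters that have never
been large.

\begin{definition}
Fix $k\in\mathbb N$ and a run of a counter machine. A zero test of $c$
in this run is \emph{late} if the value of $c$ has exceeded $k$ at some
earlier moment. The run is \emph{$k$-tame} if each counter undergoes at
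most $k$ late tests.
\end{definition}

\begin{lemma}\label{lem:tame}
Every accepting run of $M_\varphi$ is $2m$-tame.
\end{lemma}

\begin{proof}
Suppose that a counter $c$, indexed by a 1-type $\rho$, undergoes
$2m+1$ late tests. A round tests $c$ at most once, so these tests occur
in a set $J$ of $2m+1$ rounds, and $(\rho,\pi_j)$ is tight for each
$j\in J$. At some moment before the first of these tests, $c$ held a
set $I$ of $2m+1$ tokens, all of 1-type $\rho$. A round creates its
token after its tests, so $i<j$ for all $i\in I$ and $j\in J$. In the
model given by Lemma~\ref{lem:sound}, the sets $I$ and $J$ contradict
Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:remove}
Given $k$ and a counter machine $M$ with $d$ counters, one can compute,
in time polynomial in $|M|\cdot(2k+2)^d$, an MCA that is non-empty if
and only if $M$ has a $k$-tame accepting run.
\end{lemma}

\begin{proof}
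Replace each counter $c$ by copies $c_0,\ldots,c_k$. Extend the state
by a \emph{mode} for each $c$, which is $\mathit{small}(v)$ or
$\mathit{large}(i)$ with $0\leq v,i\leq k$. The initial mode is
$\mathit{small}(0)$, and final states may have any modes. The
\emph{active} copy of $c$ is $c_0$ in mode $\mathit{small}(v)$ and
$c_i$ in mode $\mathit{large}(i)$. The operations are translated as
follows.
\begin{itemize}
\item $\inc(c)$ and $\dec(c)$ act on the active copy. In mode
$\mathit{small}(v)$ they also update $v$, with $\mathit{small}(k+1)$
read as $\mathit{large}(0)$.
\item $\zero(c)$ becomes a $\mathbf{skip}$. It is available in mode
$\mathit{small}(0)$, which it preserves, and in mode
$\mathit{large}(i)$ with $i<k$, which it changes to
$\mathit{large}(i+1)$.
\end{itemize}
This MCA simulates any $k$-tame accepting run of $M$ step by step, and
it accepts because each copy is abandoned with value $0$.

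Conversely, consider an accepting run of the MCA. An abandoned copy is
never changed again and is $0$ at the end, so it was $0$ when it was
abandoned. The next copy is unused at that moment and is also $0$. In
mode $\mathit{small}(v)$ the active copy has value $v$. So the active
copy is $0$ before and after every simulated test, and the values of
the active copies form an accepting run of $M$. Its late tests of $c$
are those made in modes $\mathit{large}(i)$, and there are at most $k$
of them.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Charatonik and Witkowski~\cite{CW}]\label{thm:main}
Finite satisfiability of \CFull{} is decidable. It is equivalent, under
elementary reductions, to non-emptiness of multicounter automata.
\end{theorem}

\begin{proof}
Bring the input sentence to a normal form $\varphi$ by
Lemma~\ref{lem:nf}. By Lemmas~\ref{lem:complete}, \ref{lem:sound}
and~\ref{lem:tame}, the sentence $\varphi$ has a finite model if and
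only if $M_\varphi$ has a $2m$-tame accepting run.
Lemma~\ref{lem:remove} turns this into the non-emptiness of a single
MCA, which is decidable by Theorem~\ref{thm:vas}. Each of the three
constructions takes at most exponential time, so the reduction is
elementary. The converse reduction is Proposition~\ref{prop:hard}.
\end{proof}

\section{Conclusion}

We have derived the decidability of finite satisfiability for \CFull{}
from a direct construction of models and one bound on zero tests. Since
$M_\varphi$ guesses the 1-types of a model in order, a finite automaton
can read them along the way. The same proof therefore allows an
additional regular condition on the word formed by the unary
predicates.

Finiteness is used in the definition of the successor and in the
requirement that all counters are zero at the end of a run. The
argument says nothing about satisfiability over infinite orders, a
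question raised in~\cite{CW}.

\end{document}
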